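\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\logdens{\mathrm{logdens}\,}
\def\D{\mathcal{D}}
\def\R{\mathcal{R}}

\begin{document}

\title[Sharp Wiman-Valiron theory for Askey-Wilson series]{Sharp Wiman-Valiron theory for Askey-Wilson series of logarithmic order two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q\in(0,1)$ and $\lambda=\ln q^{-1}$. Every entire function $f$ of log-type $\tau<1/(2\lambda)$ has an Askey-Wilson series expansion. Cheng and Chiang developed a Wiman-Valiron theory for this series when the log-order is smaller than $2$, and expected similar results throughout this class. We determine how far this is true. Outside an exceptional set of radii, (i) the terms of the series have Gaussian decay away from the maximal term, and (ii) the central index determines $|\D_q^nf/f|$ up to an arbitrarily slowly growing factor. The exceptional set has logarithmic density zero if $\tau\le1/(4\lambda)$, and upper logarithmic density at most $1-\sqrt{1/(2\lambda\tau)-1}$ otherwise. This bound is attained for every $\tau$. For $\tau=0$ we prove an asymptotic formula for $\D_q^nf/f$ with a sharp error term, correcting the earlier formula, and we show that it can fail for every $\tau>0$.
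\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:Intro}

Fix $q\in(0,1)$ and put $\lambda:=\ln q^{-1}$. The divided difference operator $\D_q$ of Askey and Wilson \cite{AW} acts on a polynomial basis $\{\phi_k\}$ much as $d/dx$ acts on the monomials. Ismail and Stanton \cite{IS} (see also Welter \cite{Welter}) proved that an entire function $f$ has an expansion $f=\sum a_k\phi_k$ whenever its \textbf{\textit{log-type}} satisfies
\begin{equation}\label{IS}
\tau=\tau_{\log}(f):=\limsup_{r\to\infty}\frac{\ln^+M(r;f)}{(\ln r)^2}<\frac1{2\lambda},
\end{equation}
where $M(r;f)$ is the maximum modulus.

Classical Wiman-Valiron theory describes an entire function through the largest term of its power series; see Valiron \cite{Valiron} and Hayman \cite{Hayman}. Versions for interpolation series were given by Ishizaki and Yanagihara \cite{IY} for Newton series, and by Cheng \cite{Cheng} for Wilson series. Results for $q$-differences in terms of the central index of the power series are in \cite{WenYe,CDW}, and Nevanlinna-type estimates for $\D_qf/f$ are in \cite{CF,YHWW}.

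The closest earlier work is that of Cheng and Chiang \cite{CC}. They treat functions whose \textbf{\textit{log-order}} $\sigma_{\log}:=\limsup_{r\to\infty}\ln^+\ln^+M(r;f)/\ln\ln r$ is smaller than $2$. Let $N$ be the index of the largest term of $\sum a_k\phi_k$ on $|x|=r$, and let $\delta\in(0,1)$. Their main theorem \cite[Theorem 3.2]{CC} says that, outside a set of radii of zero logarithmic density, the terms with $|k-N|\ge\kappa$ are negligible, where $\kappa$ is of size $\sqrt{N^{1-\delta}\ln N}$. In \cite[\S7]{CC} they indicate an extension to $\tau=0$, and state their belief that similar results hold under \eqref{IS} alone.

We settle this question. The answer is governed by the function
\begin{equation}\label{Delta}
\Delta(\tau):=\begin{cases}0,&0\le\tau\le\frac1{4\lambda},\\[4pt]
1-\sqrt{\frac1{2\lambda\tau}-1},&\frac1{4\lambda}<\tau<\frac1{2\lambda}.\end{cases}
\end{equation}
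For every transcendental $f$ satisfying \eqref{IS}, the terms with $|k-N|\ge\kappa$ are negligible outside a set of upper logarithmic density at most $\Delta(\tau)<1$. Here $\kappa$ may tend to infinity \textit{arbitrarily slowly}, and for $\tau=0$ one may take $\kappa=1$ (Theorem~\ref{tail}). The bound $\Delta(\tau)$ cannot be lowered, even if any $\kappa=o(N)$ is allowed (Theorem~\ref{sharp}). Thus the main theorem of \cite{CC}, with its exceptional set of zero density, extends exactly up to $\tau=1/(4\lambda)$.

We also estimate $\D_q^nf$ on the whole circle $|x|=r$, for all $f$ satisfying \eqref{IS} and with the same sharp density (Theorem~\ref{WVall}). For $\tau\le1/(4\lambda)$ we characterize the functions for which this estimate improves to an asymptotic formula (Theorem~\ref{WVasym}). The formula differs from \cite[Theorem 3.3]{CC}, where the exponent of $q$ has to be halved; see Remark~\ref{correction}. Two further results are the identity
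\[
\frac1{\tau}=2\lambda+4\liminf_{k\to\infty}\frac{\ln(1/|a_k|)}{k^2}
\]
(Theorem~\ref{type}), and the precise growth of entire solutions of linear Askey-Wilson difference equations (Theorem~\ref{DE}).

Instead of the comparison sequences of \cite{Hayman,IY,CC}, we use the jump points of the central index, as in Valiron's Newton polygon method \cite{Valiron}, together with the Boutroux-Cartan lemma. The slowness of growth forces these points to be sparse. For power series this phenomenon is classical; see \cite{OU} for related results. What is new for Askey-Wilson series is that $\phi_k$ behaves like a monomial on $|x|=r$ only while $q^{-k}<r$. The number $\Delta(\tau)$ measures how often the central index can exceed this limit (Lemma~\ref{saturated}).

In \S\ref{sec:Dq} we collect the facts about $\D_q$ that we need. The main results are stated in \S\ref{sec:Main}. We study the maximal term and the central index in \S\ref{sec:Prop}, and prove the main results in \S\ref{sec:Proofs}. Difference equations are treated in \S\ref{sec:Appl}, and \S\ref{sec:Disc} lists what remains open.

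We use the following notation.
\begin{enumerate}[(i)]
\item $\mathbb N=\{1,2,\dots\}$ and $\mathbb N_0=\mathbb N\cup\{0\}$. We always write $t=\ln r$.
\item $[k]_q:=(1-q^k)/(1-q)$, $(a;q)_k:=\prod_{j=0}^{k-1}(1-aq^j)$, and $(a,b;q)_k:=(a;q)_k(b;q)_k$.
\item Sets and functions of $r$ are assumed measurable, and $|\cdot|$ applied to a set is Lebesgue measure. The (upper) \textit{logarithmic density} of $E\subset[1,\infty)$ is
\[
\logdens E:=\limsup_{T\to\infty}\frac1T\,\big|\{t\in[0,T]:e^t\in E\}\big|.
\]
\item Constants may depend on $q$, $f$ and fixed parameters, but never on $r$, $x$ or $k$. We write $u\asymp v$ if $u=O(v)$ and $v=O(u)$.
\end{enumerate}

\section{The Askey-Wilson operator and the Askey-Wilson basis}\label{sec:Dq}

\begin{definition}
For an entire function $f$, write $x=(z+z^{-1})/2$ and $F(z):=f(x)$. The \textbf{\textit{Askey-Wilson operator}} is given by
\begin{equation}\label{Dq}
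(\D_qf)(x):=\frac{F(q^{1/2}z)-F(q^{-1/2}z)}{(q^{1/2}-q^{-1/2})(z-z^{-1})/2}.
\end{equation}
\end{definition}

The function $\D_qf$ is entire \cite[Theorem 2.1]{CF}. By \eqref{Dq}, we have $M(r;\D_qf)\le M(2q^{-1/2}r;f)$ for $r\ge r_0(q)$. Hence $\D_q$ preserves finiteness of the log-type, and it may be applied termwise to locally uniformly convergent series of entire functions.

\begin{definition}
For $s\ge0$ put $\xi_s:=(q^s+q^{-s})/2$, and let $P_k(x):=\prod_{j=0}^{k-1}(x-\xi_j)$. The \textbf{\textit{Askey-Wilson basis}} at the point $1$ consists of the polynomials
\[
\phi_k(x):=(z,z^{-1};q)_k=\prod_{j=0}^{k-1}(1-2xq^j+q^{2j})=(-2)^kq^{\frac{k(k-1)}2}P_k(x).
\]
\end{definition}

Note that $q^{-s}/2\le\xi_s\le q^{-s}$. We set $\gamma_k:=q^{(1-k)/2}[k]_q$ and
\[
\Gamma_{k,n}:=\gamma_k\gamma_{k-1}\cdots\gamma_{k-n+1}=q^{\frac{n(n+1)}4-\frac{nk}2}[k]_q[k-1]_q\cdots[k-n+1]_q
\]
for $k\ge n$. Thus $\Gamma_{k,0}=1$, and we put $\Gamma_{k,n}:=0$ for $k<n$. For $N\ge n$ we have
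\begin{equation}\label{Gamma}
\Gamma_{k,n}/\Gamma_{N,n}\le(1-q)^{-n}q^{-n(k-N)/2}.
\end{equation}

\begin{proposition}\label{rule}
For $k\ge n$ we have $\D_q^nP_k(x)=\Gamma_{k,n}\prod_{j=0}^{k-n-1}(x-\xi_{j+n/2})$. For $k<n$ we have $\D_q^nP_k=0$.
\end{proposition}
\begin{proof}
We use the identity of Askey and Wilson \cite{AW}
\begin{equation}\label{AWid}
\D_q(az,a/z;q)_k=-2a[k]_q\,(aq^{1/2}z,aq^{1/2}/z;q)_{k-1}.
\end{equation}
For $a=q^s$ we have $(az,a/z;q)_k=(-2a)^kq^{k(k-1)/2}\prod_{j<k}(x-\xi_{j+s})$. So \eqref{AWid} reads $\D_q\prod_{j<k}(x-\xi_{j+s})=\gamma_k\prod_{j<k-1}(x-\xi_{j+s+1/2})$. Now iterate.
\end{proof}

\begin{theorem}\label{expansion}\cite[Theorem 3.1]{IS}
If an entire function $f$ satisfies \eqref{IS}, then there are numbers $a_k$ such that $f=\sum_{k\ge0}a_k\phi_k$, uniformly on compact subsets of $\mathbb C$.
\end{theorem}

We also write the series as $\sum c_kP_k$, where $c_k:=(-2)^kq^{k(k-1)/2}a_k$. Termwise integration gives $c_k=\frac1{2\pi i}\int_{|x|=R}f(x)P_{k+1}(x)^{-1}\,dx$ for $R>\xi_k$, so the coefficients are unique. If $R\ge2q^{-k}$, then $|P_{k+1}(x)|\ge(\frac12;q)_\infty R^{k+1}$ on $|x|=R$. With $C_0:=1/(\frac12;q)_\infty$ we obtain
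\begin{equation}\label{Cauchy}
|c_k|\le C_0\,M(R;f)R^{-k}\qquad(R\ge2q^{-k}).
\end{equation}

\section{Main results}\label{sec:Main}

\begin{definition}
For a locally uniformly convergent series $f=\sum a_k\phi_k\not\equiv0$, put
\[
\mu_k(r):=\max_{|x|=r}|a_k\phi_k(x)|=|a_k|\phi_k(-r)=|c_k|\prod_{j=0}^{k-1}(r+\xi_j).
\]
Following \cite{CC}, the \textbf{\textit{Askey-Wilson maximal term}} is $\mu_q(r):=\max_k\mu_k(r)$, and the \textbf{\textit{Askey-Wilson central index}} $\nu_q(r)$ is the largest $k$ at which the maximum is attained. We abbreviate $N:=\nu_q(r)$. For $r>1$ we also put
\[
\tau^*(r):=\sup_{R\ge r}\frac{\ln M(R;f)}{(\ln R)^2}.
\]
\end{definition}

For transcendental $f$, the function $\tau^*(r)$ is positive and decreases to $\tau$. Our main theorem is the following.

\begin{theorem}\label{tail}
Let $f$ be a transcendental entire function of log-type $\tau<1/(2\lambda)$, and let $\eta(r)>0$ satisfy $\eta(r)\tau^*(r)\to0$ as $r\to\infty$. Then there is a set $E\subset[1,\infty)$ with $\logdens E\le\Delta(\tau)$ such that
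\begin{equation}\label{gauss}
\mu_k(r)\le\mu_q(r)\,e^{-\eta(r)(k-N)^2}\qquad(k\in\mathbb N_0,\ r\in[1,\infty)\setminus E).
\end{equation}
Consequently, if $\kappa=\kappa(r)\in\mathbb N$ and $\eta\kappa\to\infty$, then for every $h\ge0$,
\begin{equation}\label{tailsum}
\sum_{k:|k-N|\ge\kappa}q^{-hk}[k]_q^h\,\mu_k(r)=O\big(\mu_q(r)\,q^{-hN}[N]_q^h\,e^{-\eta\kappa^2/2}\big)
\end{equation}
as $r\to\infty$ outside $E$.
\end{theorem}

Every $\eta\to0$ is admissible. So any $\kappa\to\infty$ can be used, with $\eta=\kappa^{-1/2}$. For the values of $\kappa$ in \cite[Theorem 3.2]{CC}, the choice $\eta=1/\ln(N+2)$ makes the last factor in \eqref{tailsum} smaller than every power of $N$. If $\tau=0$, we may let $\eta\to\infty$ and take $\kappa=1$. If $\sigma_{\log}<2$, we may take $\eta=(\ln r)^{2-\sigma_{\log}-\varepsilon}$ for any $\varepsilon>0$.

The next theorem estimates the Askey-Wilson differences in the whole range.

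\begin{theorem}\label{WVall}
Let $f$ be a transcendental entire function of log-type $\tau<1/(2\lambda)$, and let $K(r)\to\infty$. Then there is a set $E$ with $\logdens E\le\Delta(\tau)$ such that, for every $n\in\mathbb N_0$ and all sufficiently large $r\notin E$,
\begin{equation}\label{twosided}
\frac{\mu_q(r)}{K(r)}\le\frac{|x^n(\D_q^nf)(x)|}{\Gamma_{N,n}}\le K(r)\mu_q(r)\qquad\text{for all }|x|=r.
\end{equation}
In particular, $\ln|x^n(\D_q^nf)(x)/f(x)|=\frac12n\lambda N+O(\ln K(r))$ on these circles.
\end{theorem}

To describe when an asymptotic equality holds, we introduce the relative error
\[
\R(r):=\frac1{M(r;f)}\max_{|x|=r}\left|\frac{x(\D_qf)(x)}{\gamma_N}-f(x)\right|.
\]

\begin{theorem}\label{WVasym}
Let $f$ be a transcendental entire function of log-type $\tau\le1/(4\lambda)$. The following are equivalent.
\begin{enumerate}[(a)]
\item $\R(r)\to0$ as $r\to\infty$ outside a set of zero logarithmic density.
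\item There is a set $E$ of zero logarithmic density such that, for every $n\in\mathbb N_0$,
\begin{equation}\label{asym}
x^n(\D_q^nf)(x)=(1+o(1))\,\Gamma_{N,n}\,c_Nx^N=(1+o(1))\,\Gamma_{N,n}\,f(x)
\end{equation}
uniformly on $|x|=r$, as $r\to\infty$ outside $E$.
\item The set $J:=\{r\ge1:\nu_q(q^{-1/2}r)\ne\nu_q(r)\}$ has zero logarithmic density.
\end{enumerate}
These statements hold whenever $\tau=0$. In that case, given $\eta(r)\to\infty$ with $\eta(r)\tau^*(r)\to0$, the set $E$ can be chosen so that each $o(1)$ in \eqref{asym} is $O(e^{-\eta(r)})$.
\end{theorem}

\begin{remark}\label{correction}
For $\tau=0$, Theorem~\ref{WVasym} gives
\[
q^{\frac{nN}2-\frac{n(n+1)}4}\left(\frac x{[N]_q}\right)^n(\D_q^nf)(x)=\big(1+O(q^N)+O(e^{-\eta(r)})\big)f(x)
\]
outside $E$. In \cite[Theorem 3.3]{CC} the power of $q$ is printed as $q^{nN-n(n+1)/2}$. With that power and $n=1$, the left side is asymptotic to $q^{(N-1)/2}f(x)$, so the statement cannot hold as printed. The discrepancy is already visible in $\D_qx^2=(q^{1/2}+q^{-1/2})x$. When $\sigma_{\log}<2$, our error term is smaller than every power of $N$, because $N=O(\ln r)$ by Lemma~\ref{far}.
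\end{remark}

The last theorem shows that the density, the ranges of $\tau$ and the rates above are best possible.

\begin{theorem}\label{sharp}
\begin{enumerate}[(i)]
\item For every $\tau\in(\frac1{4\lambda},\frac1{2\lambda})$ there is an entire $f$ of log-type $\tau$ with the following property. If either
\[
\sum_{k:|k-N|\ge\kappa}\mu_k(r)=O(\mu_q(r))\quad\text{for some }\kappa=o(N),
\]
or $\ln|r(\D_qf)(-r)/f(-r)|=\frac12\lambda N+o(\ln r)$, holds as $r\to\infty$ outside a set $E$, then $\logdens E\ge\Delta(\tau)$.
\item There is a convergent Askey-Wilson series of log-type $\frac1{2\lambda}$ for which $\sum_{k\ge2N}\mu_k(r)/\mu_q(r)\to\infty$ as $r\to\infty$ through all values.
\item For every $\tau\in(0,\frac1{2\lambda})$ there is an entire $f$ of log-type $\tau$ with $\liminf_{r\to\infty}\R(r)>0$ and $\liminf_{r\to\infty}\mu_{N+p}(r)/\mu_q(r)>0$ for each $p\in\mathbb N$.
\item For every $\sigma\in(1,2)$ there is an entire $f$ of log-order $\sigma$ such that, for each $\delta>0$, the inequalities
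\[
\mu_{N+1}(r)>\mu_q(r)e^{-\delta/\tau^*(r)}\qquad\text{and}\qquad\R(r)>e^{-\delta/\tau^*(r)}
\]
hold on a set of positive logarithmic density. There is also such an $f$ with $\tau=0$ and $1/\tau^*(r)\asymp\ln\ln N$.
\end{enumerate}
\end{theorem}

By the last example, no error term of the form $N^{-\varepsilon}$ is valid in \eqref{asym} for all functions with $\tau=0$.

\section{Properties of the Askey-Wilson maximal term and central index}\label{sec:Prop}

Except in Theorem~\ref{type}, $f$ is transcendental and satisfies \eqref{IS} in this section. We put
\[
\omega_j(s):=\frac{e^s}{e^s+\xi_j},\qquad\text{so that}\quad\omega_j(s)\ge\tfrac12\quad\text{for }s\ge\lambda j.
\]

\begin{lemma}\label{basic}
\begin{enumerate}[(i)]
\item The function $\nu_q$ is non-decreasing and right-continuous. Both $\nu_q(r)$ and $\mu_q(r)$ tend to infinity.
\item The function $\ln\mu_q(e^t)$ is locally absolutely continuous, and for almost every $t\ge0$,
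\[
\frac d{dt}\ln\mu_q(e^t)=\sum_{j<N}\omega_j(t)=\min\{N,t/\lambda\}+O(1).
\]
\item The function $t\tau^*(e^t)$ is eventually non-decreasing and tends to infinity.
\end{enumerate}
\end{lemma}
\begin{proof}
The series converges at $x=-r$, so $\mu_k(r)\to0$ as $k\to\infty$, uniformly for bounded $r$. Thus $\mu_q$ is locally the maximum of finitely many $\mu_k$. If $k>l$ and $c_kc_l\ne0$, then $\mu_k/\mu_l$ increases strictly to infinity with $r$. This gives (i) and the first equality in (ii). The second holds because $\sum_{j\le t/\lambda}(1-\omega_j(t))$ and $\sum_{j>t/\lambda}\omega_j(t)$ are bounded by geometric series.

The function $v(t):=\ln M(e^t;f)$ is convex and $v(t)/t\to\infty$, so $v(t)/t$ is eventually non-decreasing. Now (iii) follows from $t\tau^*(e^t)=\sup_{\rho\ge1}\rho^{-1}\,v(\rho t)/(\rho t)$.
\end{proof}

\begin{lemma}\label{far}
Write $\tau_T:=\tau^*(e^T)$. There are constants $A\ge2$ and $b>0$ such that, for all large $T$ and all $t\in[T,2T]$,
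\[
\mu_k(e^t)\le e^{-bk^2/\tau_T}\qquad\text{whenever }k\ge A\tau_TT.
\]
In particular $\nu_q(e^t)<A\tau_TT$ and $M(r;f)\le\sum_k\mu_k(r)=O(\mu_q(r)\ln r)$.
\end{lemma}
\begin{proof}
Fix $\theta<1$ with $2\lambda\tau_T\le\theta$ for large $T$. Put $b:=(1-\theta)/8$ and $A:=3/b$. For $k\ge A\tau_TT$ let $s:=k/(2\tau_T)$. Then $s\ge T$ and $s-\lambda k\ge(1-\theta)s\ge\ln2$. So \eqref{Cauchy} with $R=e^s$ gives $|c_k|\le C_0e^{-k^2/(4\tau_T)}$. Since $r+\xi_j\le2rq^{-j}$, we get
\[
\ln\mu_k(e^t)\le\ln C_0-\frac{k^2}{4\tau_T}+\frac{\lambda k^2}2+k(t+\ln2)\le-\frac{2bk^2}{\tau_T}+3kT\le-\frac{bk^2}{\tau_T}.
\]
The last two assertions follow because $\mu_q(r)\ge1$ for large $r$.
\end{proof}

The next theorem replaces the inequalities of \cite[Theorem 7.2]{CC}, stated there for $\tau<1/(6\lambda)$, by an identity in the whole range.

\begin{theorem}\label{type}
Let $\{a_k\}$ be a non-zero sequence and $L:=\liminf_{k\to\infty}k^{-2}\ln(1/|a_k|)$. The series $\sum a_k\phi_k$ converges locally uniformly to a function $f$ satisfying \eqref{IS} if and only if $L>0$. In that case
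\[
\tau_{\log}(f)=\limsup_{r\to\infty}\frac{\ln\mu_q(r)}{(\ln r)^2}=\frac1{4L+2\lambda}.
\]
\end{theorem}
\begin{proof}
We may assume that infinitely many $a_k$ are non-zero. Note that $\ln|c_k|=\ln|a_k|-\lambda k^2/2+O(k)$.

Suppose that $f$ satisfies \eqref{IS}, and let $\tau<\tau'<1/(2\lambda)$. For large $k$, \eqref{Cauchy} with $\ln R=k/(2\tau')$ gives $|c_k|\le C_0e^{-k^2/(4\tau')}$. Hence $L>0$ and $\tau\ge1/(4L+2\lambda)$.

Conversely, suppose that $L>0$, and let $\lambda/2<p<L+\lambda/2$. Then $2^k(k+1)^2|c_k|\le Ce^{-pk^2}$ for all $k$. Since $r+\xi_j\le2\exp\max\{t,\lambda j\}$, for $t\ge0$ we have
\[
(k+1)^2\mu_k(r)\le C\exp\int_0^k\big(\max\{t,\lambda y\}-2py\big)\,dy\le Ce^{t^2/(4p)}.
\]
Indeed, as $2p>\lambda$, the integrand equals $t-2py$ for $y\le t/(2p)$ and is negative afterwards. So the series converges locally uniformly, and both $M(r;f)$ and $\mu_q(r)$ have log-type at most $1/(4L+2\lambda)$. By Lemma~\ref{far}, the log-type of $M(r;f)$ is at most that of $\mu_q(r)$. This proves the equalities.
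\end{proof}

We now bound the set of radii at which $q^{-N}$ is nearly as large as $r$, or larger.

\begin{lemma}\label{saturated}
For $\varepsilon\in(0,1)$ let $S_\varepsilon:=\{r>1:\lambda\nu_q(r)>(1-\varepsilon)\ln r\}$. Then
\[
\lim_{\varepsilon\to0}\logdens S_\varepsilon\le\Delta(\tau).
\]
\end{lemma}
\begin{proof}
Fix $\theta\in(2\lambda\tau,1)$ and $\varepsilon<(1-\theta)/2$. For $t\ge0$ put
\[
g(t):=t-\min\{\lambda\nu_q(e^t),t\}.
\]
Then $0\le g(t)\le t$, and $g(t+s)\le g(t)+s$ for $s\ge0$. By Lemma~\ref{basic}(ii) and Theorem~\ref{type},
\begin{equation}\label{glower}
\int_0^Tg(t)\,dt=\frac{T^2}2-\lambda\ln\mu_q(e^T)+O(T)\ge(1-\theta)\frac{T^2}2
\end{equation}
for all large $T$.

Let $S:=\{t:e^t\in S_\varepsilon\}=\{t:g(t)<\varepsilon t\}$ and $G(t):=|[0,t]\setminus S|$. We may assume that $S$ is unbounded. Take a large $T\in S$. We claim that
\[
g(t)\le\varepsilon T+G(t)\qquad(0\le t\le T).
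\]
If $S\cap[0,t]$ is empty, then $g(t)\le t=G(t)$. Otherwise let $a:=\sup(S\cap[0,t])$. Then $g(t)\le\varepsilon a+t-a$ and $t-a\le G(t)$, which proves the claim.

On $S\cap[0,T]$ we have $g\le\varepsilon T$, and $G'$ is almost everywhere the indicator function of the complement of $S$. Hence $g\le\varepsilon T+GG'$ almost everywhere on $[0,T]$. For $t\ge T$ we have $g(t)\le\varepsilon T+t-T$. Integrating these bounds over $[0,T/\theta]$ and using \eqref{glower} at $T/\theta$, we find
\[
\frac{(1-\theta)T^2}{2\theta^2}\le\frac{\varepsilon T^2}\theta+\frac{G(T)^2}2+\frac{(1-\theta)^2T^2}{2\theta^2}.
\]
Thus $G(T)^2\ge T^2(1-\theta-2\varepsilon)/\theta$ for all large $T\in S$. The continuous function $|S\cap[0,T]|/T=1-G(T)/T$ is non-increasing on intervals disjoint from $S$. So, whether or not $S$ is bounded,
\[
\logdens S_\varepsilon\le\max\Big\{0,\,1-\sqrt{(1-\theta-2\varepsilon)/\theta}\Big\}.
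\]
Let $\varepsilon\to0$ and then $\theta\to2\lambda\tau$.
\end{proof}

\section{Proofs of the main results}\label{sec:Proofs}

We begin with two standard lemmas. The first is the Boutroux-Cartan lemma on the line.

\begin{lemma}\label{Cartan}
Let $t_0,\dots,t_{m-1}\in\mathbb R$ and $H>0$. For all $t$ outside a set of measure at most $4Hm$, and all $i\in\mathbb N$, fewer than $i$ indices $j$ satisfy $|t_j-t|<iH$.
\end{lemma}
\begin{proof}
The set of the remaining $t$ is covered by open intervals $I$ with $|I|\le2H\,\#\{j:t_j\in I\}$. Each of its compact subsets has a finite subcover in which no point lies in more than two intervals. The total length of such a subcover is at most $4Hm$.
\end{proof}

\begin{lemma}\label{diagonal}
If $Y_1\subset Y_2\subset\cdots$ and $\logdens Y_n\le d$ for all $n$, then there is a set $E$ with $\logdens E\le d$ such that every $Y_n\setminus E$ is bounded.
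\end{lemma}
\begin{proof}
Choose $T_n$ increasing to infinity such that $|\{t\in[0,T]:e^t\in Y_n\}|\le(d+1/n)T$ for $T\ge T_n$. Take $E:=\bigcup_nY_n\cap[e^{T_n},\infty)$, and note that $E\cap[1,e^{T_{n+1}})\subset Y_n$.
\end{proof}

Until the proof of Theorem~\ref{sharp}, $f$ is transcendental and satisfies \eqref{IS}. The following is the central estimate.

\begin{proposition}\label{key}
For all $\varepsilon,\delta\in(0,1)$ there are $\eta_0>0$ and a set $X$ with $\logdens X\le\delta$ such that
\[
\mu_k(r)\le\mu_q(r)\exp\left(-\frac{\eta_0(k-N)^2}{\tau^*(r)}\right)\qquad(k\in\mathbb N_0,\ r\notin X\cup S_\varepsilon).
\]
\end{proposition}
\begin{proof}
Let $t_j:=\inf\{s\ge0:\nu_q(e^s)>j\}$. For $s\ge0$, we have $\nu_q(e^s)>j$ if and only if $s\ge t_j$. In particular $t_j\le t$ for $j<N$, and $t_j>t$ for $j\ge N$.

We may assume that $c_k\ne0$. Put $h_k(s):=\ln(\mu_q(e^s)/\mu_k(e^s))\ge0$. By Lemma~\ref{basic}(ii), almost everywhere
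\[
h_k'(s)=\sum_{j<\nu_q(e^s)}\omega_j(s)-\sum_{j<k}\omega_j(s).
\]
Integrate over $[t,t_{k-1}]$ if $k>N$, and over $[t_k,t]$ if $k<N$. Since $h_k\ge0$ at the other end of the interval, we obtain
\begin{equation}\label{hk}
h_k(t)\ge\sum_{j=N}^{k-1}\int_t^{t_j}\omega_j(s)\,ds\quad(k>N),\qquad
h_k(t)\ge\sum_{j=k}^{N-1}\int_{t_j}^t\omega_j(s)\,ds\quad(k<N).
\end{equation}

Let $T$ be a large power of $2$. With the notation of Lemma~\ref{far}, put
\[
m:=\lceil A\tau_TT\rceil\le2A\tau_TT,\qquad H:=\frac\delta{16A\tau_T}.
\]
The bound for $m$ uses Lemma~\ref{basic}(iii). Apply Lemma~\ref{Cartan} to $t_0,\dots,t_{m-1}$. It removes from $[T,2T]$ a set of measure at most $4Hm\le\delta T/2$. Let $X$ consist of the numbers $e^t$ with $t$ removed for some $T$, together with a bounded initial interval. Then $\logdens X\le\delta$.

Now let $t\in[T,2T]$ and $r=e^t\notin X\cup S_\varepsilon$. Then $N<m$ and $\lambda N\le(1-\varepsilon)t$. Since the $t_j$ are non-decreasing, Lemma~\ref{Cartan} gives
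\[
t-t_{N-i}\ge iH\quad(1\le i\le N),\qquad t_{N+i-1}-t\ge iH\quad(1\le i\le m-N).
\]
We consider three ranges of $k$.
\begin{enumerate}[(i)]
\item Let $k<N$. For $j=N-i$ we have $\omega_j\ge\frac12$ on $[(1-\varepsilon)t,t]$, and $iH\le mH\le t$. So the $j$th integral in \eqref{hk} is at least $\frac12\min\{iH,\varepsilon t\}\ge\frac12\varepsilon iH$. Hence $h_k(t)\ge\frac14\varepsilon H(k-N)^2$.
\item Let $N<k\le m$, and put $p:=\min\{k-N,\lceil\varepsilon t/\lambda\rceil\}$. For $j=N+i-1$ with $1\le i\le p$ we have $\lambda j\le t$, so the $j$th integral in \eqref{hk} is at least $\frac12iH$. Hence $h_k(t)\ge\frac14Hp^2$. Since $k-N\le m\le At/\lambda$, we have $p\ge\varepsilon(k-N)/A$. Thus $h_k(t)\ge\frac14(\varepsilon/A)^2H(k-N)^2$.
\item Let $k>m$. Then Lemma~\ref{far} and $\mu_q(r)\ge1$ give $h_k(t)\ge b(k-N)^2/\tau_T$.
\end{enumerate}
In each range, $h_k(t)$ is at least a positive constant times $(k-N)^2/\tau_T$. Finally, $\tau_T\le2\tau^*(r)$ by Lemma~\ref{basic}(iii).
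\end{proof}

\subsection{Proof of Theorem~\ref{tail}}

Let $E$ be the set of $r$ at which \eqref{gauss} fails for some $k$. Fix $\varepsilon,\delta\in(0,1)$. For large $r$ we have $\eta(r)\le\eta_0/\tau^*(r)$. So $E\subset X\cup S_\varepsilon$ apart from a bounded set, and $\logdens E\le\delta+\logdens S_\varepsilon$. Letting $\delta,\varepsilon\to0$, we get $\logdens E\le\Delta(\tau)$ from Lemma~\ref{saturated}.

For large $r$ we have $[k]_q\le[N]_q/(1-q)$ and $\eta\kappa/2\ge h\lambda+1$. Then $h\lambda p-\eta p^2\le-\eta\kappa^2/2-p$ for all $p\ge\kappa$. Summing \eqref{gauss} over $p=|k-N|\ge\kappa$ gives \eqref{tailsum}.\hfill\qed

\bigskip
The remaining proofs rest on a local description of $\D_q^nf$.

\begin{definition}
Let $\alpha\in(0,1)$. A radius $r\ge1$ is \textbf{\textit{$\alpha$-normal}} if $\lambda N\le(1-\alpha)\ln r$ and $\mu_k(r)\le\alpha^{-1}\mu_q(r)e^{-\alpha(k-N)^2}$ for all $k$. The set of all other $r\ge1$ is denoted by $E_\alpha$.
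\end{definition}

The set $E_\alpha$ shrinks as $\alpha$ decreases, and $1/\tau^*(r)\ge2\lambda$ for large $r$. So Proposition~\ref{key} and Lemma~\ref{saturated} give
\begin{equation}\label{normal}
\lim_{\alpha\to0}\logdens E_\alpha\le\Delta(\tau).
\end{equation}

\begin{lemma}\label{local}
Fix $\alpha\in(0,1)$ and $n\in\mathbb N_0$. There is $C>0$ such that, for all large $\alpha$-normal $r$ and all $|x|=r$,
\begin{gather}
\tfrac12\mu_q(r)\le\frac{r^nM(r;\D_q^nf)}{\Gamma_{N,n}}\le C\mu_q(r),\label{loc1}\\
\left|\frac{x^n(\D_q^nf)(x)}{\Gamma_{N,n}\,c_Nx^N}-1\right|\le C\sum_{k\ne N}q^{-n|k-N|/2}\frac{\mu_k(r)}{\mu_q(r)}+Cr^{-\alpha/2},\label{loc2}\\
\R(r)\ge\frac1C\sup_{k>N}q^{-(k-N)/2}\frac{\mu_k(r)}{\mu_q(r)}-Cr^{-\alpha/2}.\label{loc3}
\end{gather}
\end{lemma}
\begin{proof}
Let $k_1:=\lfloor(1-\alpha/2)t/\lambda\rfloor$. Then $k_1-N\ge\alpha t/(2\lambda)-1$. By normality,
\begin{equation}\label{sums}
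\sum_{k\ge0}q^{-n|k-N|/2}\mu_k(r)=O(\mu_q(r)),\qquad\sum_{k>k_1}q^{-n(k-N)/2}\mu_k(r)=O(r^{-1}\mu_q(r)).
\end{equation}
Since $\xi_{j+n/2}\le\xi_{j+n}$, Proposition~\ref{rule} gives $|x^nc_k\D_q^nP_k(x)|\le\Gamma_{k,n}\mu_k(r)$ for all $k$. For $k\le k_1$ we have $\sum_{j<k}\xi_j/r=O(r^{-\alpha/2})$, and therefore
\[
x^n\D_q^nP_k(x)=\Gamma_{k,n}x^k(1+O(r^{-\alpha/2})),\qquad\mu_k(r)=|c_k|r^k(1+O(r^{-\alpha/2})).
\]
Summing over $k$ with the help of \eqref{Gamma} and \eqref{sums}, we obtain
\begin{equation}\label{poly}
\frac{x^n(\D_q^nf)(x)}{\Gamma_{N,n}}=\sum_{k\le k_1}\frac{\Gamma_{k,n}}{\Gamma_{N,n}}c_kx^k+O(r^{-\alpha/2}\mu_q(r)).
\end{equation}
This gives \eqref{loc2} and the upper bound in \eqref{loc1}. The lower bound follows from Cauchy's inequality for the coefficient of $x^N$ in the polynomial in \eqref{poly}.

Subtracting the cases $n=1$ and $n=0$ of \eqref{poly}, we get
\[
\frac{x(\D_qf)(x)}{\gamma_N}-f(x)=\sum_{k\le k_1}\Big(\frac{\gamma_k}{\gamma_N}-1\Big)c_kx^k+O(r^{-\alpha/2}\mu_q(r)).
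\]
For $k>N$ we have $\gamma_k/\gamma_N-1\ge(1-q^{1/2})q^{-(k-N)/2}$. Also $M(r;f)\asymp\mu_q(r)$ by \eqref{loc1}. So Cauchy's inequality gives \eqref{loc3} with the supremum taken over $N<k\le k_1$. The terms with $k>k_1$ are $O(r^{-1})$ by \eqref{sums}.
\end{proof}

The next lemma is a weak form of known results on the minimum modulus $m^*(r;g):=\min_{|x|=r}|g(x)|$ of slowly growing functions; see Barry \cite{Barry} and Fenton \cite{Fenton}. We include the short proof.

\begin{lemma}\label{minmod}
If $g\not\equiv0$ is entire and of finite log-type, then the logarithmic density of $\{r\ge1:M(r;g)>Bm^*(r;g)\}$ tends to $0$ as $B\to\infty$.
\end{lemma}
\begin{proof}
Let $\zeta_j$ be the zeros of $g$ other than $0$, and put $y_j:=\ln|\zeta_j|$. By Jensen's formula, $O(T)$ of them satisfy $y_j\le2T$. By Hadamard's factorization theorem, $g(x)=Cx^p\prod(1-x/\zeta_j)$. Therefore
\[
\ln\frac{M(e^t;g)}{m^*(e^t;g)}\le\sum_j\ln\coth\frac{|t-y_j|}2.
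\]
Integrate over $[0,T]$. The function $\ln\coth(|y|/2)$ is integrable on $\mathbb R$, so the zeros with $y_j\le2T$ contribute $O(T)$. Each other zero contributes $O(e^{T-y_j})=O(|\zeta_j|^{-1/2})$, and these bounds are summable. So the integral is $O(T)$, and the density in question is $O(1/\ln B)$.
\end{proof}

\subsection{Proof of Theorem~\ref{WVall}}

Since $\Delta(\tau)<1$, for small $\alpha$ there are arbitrarily large $\alpha$-normal radii. So \eqref{loc1} shows that $\D_q^lf\not\equiv0$ for every $l$. These functions have finite log-type.

Let $Y_n$ be the set of $r$ at which \eqref{twosided} fails for one of the orders $0,\dots,n$. Fix $\alpha$ and $B$. By \eqref{loc1} and $K(r)\to\infty$, every large $r\in Y_n$ either lies in $E_\alpha$ or satisfies $M(r;\D_q^lf)>Bm^*(r;\D_q^lf)$ for some $l\le n$. Let $B\to\infty$ and $\alpha\to0$. Lemma~\ref{minmod} and \eqref{normal} give $\logdens Y_n\le\Delta(\tau)$, and Lemma~\ref{diagonal} provides $E$. The last assertion follows from $\ln\Gamma_{N,n}=\frac12n\lambda N+O(1)$.\hfill\qed

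\subsection{Proof of Theorem~\ref{WVasym}}

Here $\Delta(\tau)=0$, so $\logdens E_\alpha\to0$ as $\alpha\to0$. Clearly (b) implies (a).

Assume (a). Let $r\in J$ and $k:=\nu_q(q^{-1/2}r)>N$. Then
\[
1\le\frac{\mu_k(q^{-1/2}r)}{\mu_N(q^{-1/2}r)}\le q^{-(k-N)/2}\frac{\mu_k(r)}{\mu_q(r)}.
\]
By \eqref{loc3}, $\R(r)$ is bounded away from $0$ for large $r\in J\setminus E_\alpha$. So $\logdens J\le\logdens E_\alpha$ for every $\alpha$, and (c) follows.

Assume (c). For fixed $\rho>1$, the set $J_\rho:=\{r\ge\rho:\nu_q(\rho r)\ne\nu_q(r/\rho)\}$ is covered, apart from a bounded set, by finitely many dilates of $J$. So it has zero logarithmic density. Let $r\notin J_\rho$ be large and $\alpha$-normal. Then $\xi_N\le r^{1-\alpha}\le r/\rho$, and the $N$th term is maximal at both $\rho r$ and $r/\rho$. Hence
\[
\frac{\mu_k(r)}{\mu_q(r)}\le\frac{r+\xi_N}{\rho r+\xi_N}\le\frac2\rho\quad(k>N),\qquad
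\frac{\mu_k(r)}{\mu_q(r)}\le\frac{r/\rho+\xi_{N-1}}{r+\xi_{N-1}}\le\frac2\rho\quad(k<N).
\]
Take the geometric mean of these bounds and the bound given by normality. It shows that the sum in \eqref{loc2} is at most $C'\rho^{-1/2}$, with $C'$ independent of $\rho$.

Let $Y_n$ be the set of $r$ at which the left side of \eqref{loc2} exceeds $1/n$ for some $|x|=r$ and one of the orders $0,\dots,n$. Given $\alpha$, we can choose $\rho$ so large that $Y_n\subset E_\alpha\cup J_\rho$ apart from a bounded set. Letting $\alpha\to0$ gives $\logdens Y_n=0$. Lemma~\ref{diagonal} now yields the first equality in \eqref{asym}, and the second follows from the case $n=0$. This proves (b).

Finally let $\tau=0$, and let $\eta\to\infty$ with $\eta\tau^*\to0$; for instance $\eta=(\tau^*)^{-1/2}$. Take $E$ from Theorem~\ref{tail}. Lemma~\ref{far} gives $N=o(t)$, so every large $r\notin E$ is $\frac12$-normal. By \eqref{gauss}, the right side of \eqref{loc2} is $O(e^{-\eta}+r^{-1/4})$. This is $O(e^{-\eta})$, since $\eta=o(t)$ by Lemma~\ref{basic}(iii).\hfill\qed

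\subsection{Proof of Theorem~\ref{sharp}}

Put $p_r(s):=1+2rq^s+q^{2s}$. Then $\Phi_k:=\phi_k(-r)=\prod_{i<k}p_r(i)$ increases strictly with $k$ to a limit $\Phi_\infty$, and $\ln\Phi_\infty=t^2/(2\lambda)+O(t)$.

\medskip
(i) Let $\beta:=1-\Delta(\tau)\in(0,1)$, $L:=\lambda\beta^2/2$ and $N_j:=j!$. Define $a_0=a_1=1$ and
\[
a_k:=e^{-LN_j^2}\qquad(N_{j-1}<k\le N_j,\ j\ge2).
\]
By Theorem~\ref{type}, $f=\sum a_k\phi_k$ has log-type $1/(2\lambda(\beta^2+1))=\tau$. Fix $0<\varepsilon<(1-\beta)/2$, let $j$ be large, and let
\[
t\in I_j:=[(\beta+\varepsilon)\lambda N_j,\,(1-\varepsilon)\lambda N_j].
\]
For $k\ge(1-\varepsilon/2)N_j$ we have $rq^k\le e^{-\varepsilon\lambda N_j/2}$, so $\Phi_k/\Phi_\infty\to1$ uniformly as $j\to\infty$. In particular,
\[
\ln\mu_{N_j}(r)=\frac{t^2}{2\lambda}-LN_j^2+O(N_j)\ge\lambda\beta\varepsilon N_j^2.
\]
For $k\le N_{j-1}$ we have $\ln\mu_k(r)\le N_{j-1}\ln(4r)=o(N_j^2)$. For $k>N_j$ we have $\ln\mu_k(r)\le\ln\Phi_\infty-LN_{j+1}^2<0$. Hence $N=N_j$, and $\mu_k(r)\sim\mu_q(r)$ uniformly for $(1-\varepsilon/2)N\le k\le N$. So for every $\kappa=o(N)$,
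\[
\sum_{k:|k-N|\ge\kappa}\mu_k(r)\ge(\varepsilon/2+o(1))N\mu_q(r)\qquad(t\in I_j,\ j\to\infty).
\]

Next, $p_r(i+\frac12)^2\le p_r(i)p_r(i+1)$ by the Cauchy-Schwarz inequality. So \eqref{AWid} gives, for $k\ge1$,
\[
|(\D_q\phi_k)(-r)|=2[k]_q\prod_{i<k-1}p_r(i+\tfrac12)\le\frac{2[k]_q\Phi_k}{\sqrt{p_r(0)p_r(k-1)}}\le\frac{2\Phi_k}{(1-q)\sqrt{2r}}.
\]
As all $a_k$ are positive, it follows that $\ln|r(\D_qf)(-r)/f(-r)|\le t/2+O(1)$. On the other hand, $\lambda N/2\ge(1+\varepsilon)t/2$ for $t\in I_j$.

Thus, in either case, $E$ contains $\{e^t:t\in I_j\}$ for all large $j$. Hence $\logdens E\ge1-(\beta+\varepsilon)/(1-\varepsilon)$. Let $\varepsilon\to0$.

\medskip
(ii) Take $a_k:=(k+1)^{-2}$. The series converges locally uniformly, and $M(r;f)=f(-r)\le2\Phi_\infty$. The term with $k=\lceil t/\lambda\rceil$ is $\asymp t^{-2}\Phi_\infty$. So the log-type is $1/(2\lambda)$. For $k\ge N$ we have $\mu_k(r)\ge\mu_q(r)(N+1)^2/(k+1)^2$. Hence $\sum_{k\ge2N}\mu_k(r)/\mu_q(r)\ge(N+1)^2/(2N+1)\to\infty$.

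\medskip
Parts (iii) and (iv) use one construction. Let $w$ be non-decreasing on $\mathbb N_0$, with $d:=w(0)-\lambda>0$ and $w(2j)=O(w(j))$. Put
\[
s_j:=jw(j),\qquad c_k:=\prod_{j<k}(e^{s_j}+\xi_j)^{-1},\qquad f:=\sum c_kP_k.
\]
Since $\xi_j\le e^{s_j}$, we have $\ln c_k=-\sum_{j<k}s_j+O(k)$. By Theorem~\ref{type}, $f$ has log-type $1/(2\lim_{j\to\infty}w(j))$. Moreover,
\begin{equation}\label{ratio}
\frac{\mu_{j+1}(r)}{\mu_j(r)}=\frac{r+\xi_j}{e^{s_j}+\xi_j}.
\end{equation}
So $N$ is determined by $s_{N-1}\le t<s_N$, and $\lambda N\le\lambda+\lambda t/w(0)$. For $j\ge N$, the ratio \eqref{ratio} lies between $e^{t-s_j}$ and $2e^{-d(j-N)}$. For $j<N$, its reciprocal is at most $2e^{-d(N-1-j)}$. Therefore $\mu_k(r)/\mu_q(r)\le2^pe^{-dp(p-1)/2}$ with $p=|k-N|$. It follows that, for some fixed $\alpha$, all large $r$ are $\alpha$-normal.

\medskip
(iii) Take $w\equiv1/(2\tau)$. By \eqref{ratio}, $\mu_{N+p}(r)/\mu_q(r)\ge e^{-wp(p+1)/2}$. Now apply \eqref{loc3} with $k=N+1$.

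\medskip
(iv) Let $w(j)\to\infty$. We have $t\asymp Nw(N)$, and we claim that
\begin{equation}\label{taustar}
\tau^*(r)\asymp1/w(N).
\end{equation}
By \eqref{loc1}, $M(r;f)\asymp\mu_q(r)\le(2r)^N$. So $\ln M(r;f)/t^2=O(1/w(N))$, which gives the upper bound because $w(\nu_q(r))$ is non-decreasing. At $R=e^{2s_N}>r$ we have $\ln\mu_q(R)\ge\ln(c_NR^N)\ge N(s_N-\ln2)$, which gives the lower bound.

For $w(j)=(\lambda+1)(j+1)^{(2-\sigma)/(\sigma-1)}$, \eqref{taustar} reads $\tau^*(r)\asymp t^{\sigma-2}$, so $f$ has log-order $\sigma$. For $w(j)=\lambda+\ln\ln(j+16)$, we get $\tau=0$ and $1/\tau^*(r)\asymp\ln\ln N$.

Given $\delta>0$, choose $\delta'\in(0,1)$ such that $2\delta'w(N)\le\delta/\tau^*(r)$ for large $r$. The interval $[s_j-\delta'w(j),s_j)$ lies in $[s_{j-1},s_j)$. Since $\sum_{i\le j}w(i)\asymp s_j$, these intervals correspond to a set of radii of positive logarithmic density. On this set, \eqref{ratio} gives $\mu_{N+1}(r)/\mu_q(r)\ge e^{-\delta/(2\tau^*(r))}$ for large $r$. As $1/\tau^*(r)$ tends to infinity and is $o(t)$, \eqref{loc3} then gives $\R(r)>e^{-\delta/\tau^*(r)}$ for large $r$ in this set.\hfill\qed

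\section{Applications}\label{sec:Appl}

Cheng and Chiang \cite[Theorem 6.2]{CC} state that transcendental entire solutions of linear Askey-Wilson difference equations with polynomial coefficients have log-order at least $2$. We determine their growth. The result shows that such solutions always have positive log-type, so that a theory for $\tau>0$ is needed to cover any of them. It is the counterpart of results of Ramis \cite{Ramis} and of Bergweiler, Ishizaki and Yanagihara \cite{BIY} on $q$-difference equations, and the proof uses the same idea of balancing dominant terms.

\begin{theorem}\label{DE}
Let $p_0,\dots,p_n$ be polynomials with $p_n\not\equiv0$, and put $e_j:=\deg p_j-j$ whenever $p_j\not\equiv0$. If $f$ is a transcendental entire solution of
\[
p_n\D_q^ny+\dots+p_1\D_qy+p_0y=0,
\]
then
\[
\ln M(r;f)=\frac\chi\lambda(\ln r)^2+O(\ln r)
\]
for a rational number $\chi\ge1/n$ at which $\max_j(e_j+\chi j)$ is attained at least twice. In particular, $f$ has log-order exactly $2$. If $\chi<1/2$, then Theorems~\ref{tail} and~\ref{WVall} apply to $f$, and its Askey-Wilson coefficients satisfy
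\[
\liminf_{k\to\infty}\frac{\ln(1/|a_k|)}{k^2}=\frac{\lambda(1-2\chi)}{4\chi}.
\]
\end{theorem}
\begin{proof}
For an entire function $g$, let $U_g(t):=\ln\max_{|z|=e^t}|g((z+z^{-1})/2)|$. This function is convex, and for $t>0$,
\begin{equation}\label{ellipse}
\ln M(\sinh t;g)\le U_g(t)\le\ln M(\cosh t;g).
\end{equation}
If $g$ is transcendental, the right derivative $U_g'$ therefore tends to infinity. Then the second term in the numerator of \eqref{Dq} has much larger maximum than the first, and $U_{\D_qg}(t)=U_g(t+\lambda/2)-t+O(1)$. In particular $\D_qg$ is transcendental. With $U:=U_f$, induction gives
\[
V_j(t):=U_{p_j\D_q^jf}(t)=U(t+j\lambda/2)+e_jt+O(1)\qquad(p_j\not\equiv0).
\]

The terms of the equation add up to zero. So for each large $t$ there are $i<j$ such that $V_i(t)$ and $V_j(t)$ are both within $O(1)$ of $\max_lV_l(t)$. With $\chi(t):=(e_i-e_j)/(j-i)$, this gives
\[
U(t+j\lambda/2)-U(t+i\lambda/2)=(j-i)\chi(t)\,t+O(1).
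\]
By convexity, there is a constant $C$ with
\begin{equation}\label{slope}
U'(t)-C\le2\chi(t)t/\lambda\le U'(t+n\lambda/2)+C.
\end{equation}
For $T_m:=mn\lambda/2$ it follows that $\chi(T_m)T_m\le\chi(T_{m+1})T_{m+1}+O(1)$. Since $\chi(t)$ takes finitely many values, $\chi(T_m)$ is eventually non-decreasing, and so is eventually equal to a constant $\chi$.

Now \eqref{slope} and the monotonicity of $U'$ give $U'(t)=2\chi t/\lambda+O(1)$. As $U'\to\infty$, we have $\chi>0$, and hence $\chi\ge1/n$. Also $V_l(t)=U(t)+(e_l+\chi l)t+O(1)$, so $\max_l(e_l+\chi l)$ is attained at least twice. Integrating $U'$ and using \eqref{ellipse} gives the formula for $\ln M(r;f)$. The last assertion follows from Theorem~\ref{type}.
\end{proof}

\section{Discussion}\label{sec:Disc}

Three values of the log-type separate the different forms of the theory. For $\tau=0$, a single term of the Askey-Wilson series dominates on almost all circles, in the sense of logarithmic density. Up to $\tau=1/(4\lambda)$, an arbitrarily slowly growing number of terms suffices on almost all circles. Beyond that value the same holds outside a set of density $\Delta(\tau)$, and at $\tau=1/(2\lambda)$ it may fail on every large circle.

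Some questions remain. We have determined the largest possible upper logarithmic density of the exceptional set, but not the largest possible lower density. The equivalence in Theorem~\ref{WVasym} is proved only for $\tau\le1/(4\lambda)$, because its proof uses that almost all radii are normal. Finally, as in \cite{CC}, we have treated only real $q$ and expansions at the point $1$.

\end{document}
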